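\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmintro}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Sp}{\mathcal S}
\newcommand{\Co}{\mathcal C}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}
\newcommand{\Si}{\Sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Arf}{\mathrm{Arf}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Alternating sums of Dirac determinants in large genus]{The alternating sum of Dirac determinants on Riemann surfaces of large genus}
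\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a closed Riemann surface of genus $g$, the continuum counterpart of the Pfaffian formula for dimers is an alternating sum of $2^{2g}$ determinants of Dirac operators. We compute the exponential growth rate of this sum, for every mass $m$, along any sequence of hyperbolic surfaces with few short geodesics. For $|m|\ge 1/2$, it equals the growth rate of a single determinant. For $0<|m|<1/2$, it exceeds that rate by $2\pi\int_{|m|}^{1/2}t\cot(\pi t)\,dt$. The interference between spin structures thus produces a second order phase transition. The main tool is a correlation inequality for the alternating sum, valid on every closed hyperbolic surface.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The {\bf Pfaffian formula} expresses the dimer partition function of a bipartite graph in a surface $\Si$ of genus $g$ through $2^{2g}$ Kasteleyn determinants. These are indexed by the set $\Sp(\Si)$ of {\bf spin structures}, and their signs are given by the {\bf Arf invariant}~\cite{CR}. Cimasoni~\cite{Cim} characterized the isoradial graphs whose Kasteleyn matrices are discrete Dirac operators. For such graphs, the Pfaffian formula is a discretization of the case $m=0$ of the {\bf free fermion partition function}~\cite{AMV}
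\begin{equation}\label{eq:Z}
Z(\Si,m)=\frac{1}{2^g}\sum_{\lambda\in\Sp(\Si)}(-1)^{\Arf(\lambda)}\det(D_\lambda+m).
\end{equation}
Here $D_\lambda$ is the Dirac operator, normalized to be skew-adjoint. The real parameter $m$, the {\bf mass}, measures the distance to criticality.

The classical use of such a formula is to compute a free energy. On the torus, one passes to larger and larger covers. There are always four terms, and the partition function grows like the largest of them~\cite{KOS}. If $g\ge 2$, the genus of a cover is proportional to its area. The number of terms is then exponential in the size of the system, and almost half of them carry a minus sign. The behavior of each determinant no longer gives that of the sum. Attempts to solve the dimer and Ising models in such geometries go back to Lund, Rasetti and Regge~\cite{LRR} and to Regge and Zecchina~\cite{RZ}.

Much is known on related questions. On a fixed surface, the scaling limit of Temperleyan dimers was constructed by Berestycki, Laslier and Ray~\cite{BLR}, and identified with a compactified free field by Basok~\cite{Bas}. In planar domains, near-critical dimers lead to massive Dirac operators~\cite{BMR}. Temperleyan dimer measures on hyperbolic planar graphs are built in~\cite{Li,Ray}. For a {\em single} Laplace or Dirac operator, spectra and determinants in large genus are studied in~\cite{Nau,MS,GLN,JSS}. Closest to our subject is the work of Doyon and Fonseca~\cite{DF} on the Ising field theory in the hyperbolic plane. They found that the fermion has two stable invariant conditions at infinity when $|m|<1/2$, and only one when $|m|>1/2$. To our knowledge, the growth rate of the sum~\eqref{eq:Z} has not been determined.

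In this paper, we compute it for every mass. Let $\Si_n$ be closed hyperbolic surfaces of genus $g_n\to\infty$. We say that they have {\bf few short geodesics} if, for each $L>0$,
\begin{equation}\label{eq:few}
\sum_{\ell(\gamma)\le L}\frac{1}{\ell(\gamma)}=o(g_n),
\end{equation}
the sum being over the primitive closed geodesics of $\Si_n$. This holds for towers of normal covers converging to the universal cover, and for Weil--Petersson random surfaces (Example~\ref{ex:surfaces}). For $m\ge 0$, set
\[
u(m)=4\zeta_{\mathrm R}'(-1)+2m-4\int_0^m t\,\psi(1+t)\,dt,\qquad
\delta(m)=2\pi\int_{\min(m,1/2)}^{1/2}t\cot(\pi t)\,dt,
\]
where $\psi=\Gamma'/\Gamma$ and $\zeta_{\mathrm R}$ is the Riemann zeta function. If $m>0$, each determinant in~\eqref{eq:Z} equals $\exp(g_nu(m)+o(g_n))$ (Lemma~\ref{lemma:single}). Our main result is the following.

\begin{thmintro}
On every closed hyperbolic surface, $Z(\Si,m)>0$ for all $m\in\R$. If the surfaces $\Si_n$ have few short geodesics, then uniformly in $m\in\R$,
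\[
\lim_{n\to\infty}\frac{\log Z(\Si_n,m)}{g_n-1}=u(|m|)+\delta(|m|).
\]
\end{thmintro}

Since $\delta(0)=\log 2$, there is no cancellation on the exponential scale as $m\to0$. For $|m|\ge 1/2$, the $2^{2g}$ terms exhibit square root cancellation. The function $\delta$ gives the exact amount of cancellation in between. It removes the singularity of $u(|m|)$ at $m=0$, and creates a second order phase transition at $|m|=1/2$, where $u$ is analytic. It also measures the entropy of the winding class of the associated height field (Corollary~\ref{cor:main}).

Here is how the paper is organized. Section~\ref{sec:Dirac} recalls the classical formulas for Dirac determinants. In Section~\ref{sec:mass}, we let the mass vary in space, approximate the determinants by finite ones, and solve the Dirac equation in a hyperbolic disc. Section~\ref{sec:ineq} contains the main step, Theorem~\ref{thm:comp}. It bounds the logarithmic derivative of the alternating sum from below by an explicit local quantity, and that of the average determinant from above. In Section~\ref{sec:limit}, we integrate these bounds in $m$. The resulting chain of inequalities closes up because of the identity $2\pi\int_0^{1/2}t\cot(\pi t)\,dt=\log 2$, so each of them is asymptotically an equality.

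Several ideas in the proof come from earlier work. The link between massive fermions and the sine-Gordon field is Coleman's correspondence, proved in the plane at the free fermion point by Bauerschmidt and Webb~\cite{BW}. Our finite determinants are a randomized form of Gaudin's lattice Coulomb gas~\cite{Gau}. Lemma~\ref{lemma:Gin} adapts Ginibre's inequality~\cite{Gin} in the Gaussian form of Fr\"ohlich and Park~\cite{FP}. Forcing equality by integrating a one-sided bound is familiar from coding theory~\cite{MMU}. Bounds on the effect of extensive homology on lattice free energies appear in~\cite{JDKP}.

All our results concern the continuum operators. We do not prove that near-critical Kasteleyn determinants on $\Si$ converge to those in~\eqref{eq:Z}.

\section{Dirac determinants on hyperbolic surfaces}
\label{sec:Dirac}

This section fixes the notation and states the classical results that we use. Throughout, $\Si$ is a closed oriented surface of curvature $-1$ and genus $g$. We write $d$ for its distance and $r(x)$ for the injectivity radius at $x$. Integrals over $\Si$ are taken with respect to the area, whose total is $4\pi(g-1)$.

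\subsection{Twisted Dirac operators}
\label{sub:twisted}

Fix a symplectic basis of $H_1(\Si;\Z)$, with period matrix $\tau$ and $Y=\mathrm{Im}\,\tau$. The characteristics $\chi=(a,b)\in\T=\R^{2g}/\Z^{2g}$ parametrize the holomorphic line bundles $L_\chi$ of degree $g-1$. Each is a spin bundle twisted by a flat unitary line bundle. The half-integer characteristics form $\Sp(\Si)$, with $\Arf(a,b)=4a\cdot b$ mod $2$.

The Dirac operator $D_\chi$ acts on $L_\chi\oplus(L_\chi\otimes\bar K)$, where $K$ is the canonical bundle. If the metric is $\Omega^2|dz|^2$ in a local coordinate, then in a suitable unitary frame
\[
D_\chi=\Omega^{-3/2}\begin{pmatrix}0&2\partial\\ 2\bar\partial&0\end{pmatrix}\Omega^{1/2}.
\]
Its eigenvalues are $\pm ip_k$ with $p_k\ge0$. We define $\det(D_\chi+m)$ as the zeta-regularized product of the numbers $p_k^2+m^2$, equal to zero if one of them vanishes. It is even in $m$.

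For $m>0$, the operator $D_\chi+m$ has an inverse, with kernel $G^m_\chi$. The {\bf condensate} is
\begin{equation}\label{eq:O}
O_\chi(m;x)=\lim_{y\to x}\Big(\tr G^m_\chi(y,x)+\frac m\pi\log d(x,y)\Big).
\end{equation}
The pole of the kernel is off-diagonal, so this limit does not depend on the frame. On the hyperbolic plane, the same limit equals
\begin{equation}\label{eq:kappa}
\kappa(m)=\frac1{2\pi}\Big(1+2m\big(\psi(1)+\log2-\psi(1+m)\big)\Big).
\end{equation}
This is known (compare~\cite{DF,BS}), and is checked in Paragraph~\ref{sub:disc}. We use~\eqref{eq:kappa} to define $\kappa(m)$ for all $m>-1/2$. The reflection formula for $\psi$ gives
\begin{equation}\label{eq:refl}
\kappa(m)+\kappa(-m)=m\cot(\pi m)\qquad(|m|<1/2).
\end{equation}

\subsection{Selberg zeta functions}
\label{sub:Selberg}

For $\mathrm{Re}\,s>1$, the twisted Selberg zeta function is defined by
\begin{equation}\label{eq:Euler}
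\log\zeta(s,\chi)=-\sum_\gamma\sum_{k\ge1}\frac{\chi(\gamma)^k\,e^{-ks\ell(\gamma)}}{k\,(1-e^{-k\ell(\gamma)})}.
\end{equation}
Here $\gamma$ runs over the oriented primitive closed geodesics, and $\chi(\gamma)$ is the holonomy of $L_\chi$ along $\gamma$. As a function of $\chi$, this holonomy is a character of $\T$ up to sign. We write $\zeta(s)$ for the function obtained by replacing every $\chi(\gamma)$ with $1$.

The trace formula for Dirac operators~\cite{BS} (see also~\cite{DP,Sar}) shows that $\zeta(s,\chi)$ is entire, and that in our normalization
\begin{align}
\det(D_\chi+m)&=e^{(g-1)u(m)}\,\zeta(\tfrac12+m,\chi)&&(m\ge0),\label{eq:det}\\
\partial_m\log\zeta(\tfrac12+m,\chi)&=\int_\Si\big(O_\chi(m;x)-\kappa(m)\big)\,dx&&(m>0).\label{eq:trace}
\end{align}
For $m>1/2$, the second identity comes from writing $G_\chi^m$ as a sum over the fundamental group. It extends to $m>0$ by analyticity.

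We shall study the two functions
\[
A(m)=\frac1{2^g}\sum_{\lambda\in\Sp(\Si)}(-1)^{\Arf(\lambda)}\zeta(\tfrac12+m,\lambda),\qquad
W_0(m)=\int_\T\zeta(\tfrac12+m,\chi)\,d\chi .
\]
By~\eqref{eq:det}, we have $Z(\Si,m)=e^{(g-1)u(m)}A(m)$ for $m\ge0$.

\subsection{Theta functions}
\label{sub:theta}

At $m=0$, the dependence on $\chi$ is explicit~\cite{AMV,Fay2}. There is a constant $C_\Si>0$ such that
\begin{equation}\label{eq:Quillen}
\zeta(\tfrac12,\chi)=C_\Si\,|\theta[\chi](0)|^2\qquad(\chi\in\T).
\end{equation}
Let $\T_0\subset\T$ be the dense open set where $\theta[\chi](0)\neq0$. For $\chi\in\T_0$, the inverse of $D_\chi$ has kernel
\[
G_\chi(x,y)=\frac1{2\pi}\begin{pmatrix}0&S_\chi(x,y)\\-\overline{S_\chi(y,x)}&0\end{pmatrix},\qquad
S_\chi(x,y)=\frac{\theta[\chi](x-y)}{\theta[\chi](0)E(x,y)},
\]
where $E$ is the prime form~\cite{Fay1}. Kernels are always written in unitary frames.

Represent a class $\alpha\in H^1(\Si;\R)$ by its harmonic form, with $L^2$ norm $\|\alpha\|$. The lattice $H^1(\Si;\Z)$ has covolume $1$. If $\alpha$ has integer $A$-periods $l$ and $B$-periods $k$, set
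\[
e_\chi(\alpha)=(-1)^{k\cdot l}e^{2\pi i(a\cdot k+b\cdot l)}.
\]
Summing $(-1)^{(2a+l)\cdot(2b+k)}$ over the half-integer characteristics gives
\begin{equation}\label{eq:Arf}
\frac1{2^g}\sum_{\lambda\in\Sp(\Si)}(-1)^{\Arf(\lambda)}e_\lambda(\alpha)=1 .
\end{equation}

A {\bf charge configuration} is a function $s=1_I-1_J$, with $I$ and $J$ disjoint finite sets of points. It is {\bf neutral} if $|I|=|J|$, and we write $|s|=|I|+|J|$. Let $C(x,y)$ be a kernel such that $C+2\log d$ is continuous. Its {\bf Coulomb weight} is
\[
\W_C(s)=\exp\Big(-\frac12\sum_{x,y}s_xs_y\,C(x,y)\Big),
\]
where $C(x,x)$ stands for the diagonal value of $C+2\log d$. Let $\W_\Si$ be the Coulomb weight of $4\pi$ times the Green function of the Laplacian on $\Si$.

\begin{proposition}[bosonization~\cite{Fay1,ABMNV}]\label{prop:boson}
For $\chi\in\T_0$ and $s=1_I-1_J$ neutral,
\[
|\theta[\chi](0)|^2\,|\det S_\chi(I,J)|^2=\frac{\W_\Si(s)}{\sqrt{\det 2Y}}\sum_{\alpha\in H^1(\Si;\Z)}e_\chi(\alpha)\,e^{-\pi\|\alpha\|^2/2}\,e^{2\pi i\sum_xs_x\int^x\alpha}.
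\]
\end{proposition}

Let us recall where the normalization comes from. Let $v$ be the Abel image of $s$. By Fay's determinant identity, the left-hand side is $|\theta[\chi](v)|^2\prod|E(x,y)|^{2s_xs_y}$, the product being over unordered pairs. The expression of the Green function through the prime form turns this product into $\W_\Si(s)\exp(-2\pi\,\mathrm{Im}\,v\cdot Y^{-1}\mathrm{Im}\,v)$. Poisson summation in one of the two indices of $|\theta|^2$ then gives the right-hand side.

\begin{definition}
Let $\Co$ be the cone of functions on $\T$ of the form
\[
F(\chi)=\sum_{\alpha\in H^1(\Si;\Z)}e_\chi(\alpha)W_\alpha,\qquad 0\le W_\alpha\le W_0\,e^{-\pi\|\alpha\|^2/2}.
\]
\end{definition}

For such a function, the mean over $\T$ is $W_0$. By~\eqref{eq:Arf}, the {\bf Arf sum} $2^{-g}\sum_\lambda(-1)^{\Arf(\lambda)}F(\lambda)$ equals $\sum_\alpha W_\alpha$.

\begin{lemma}\label{lemma:cone}
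If a sequence in $\Co$ has a finite limit at each point of $\T_0$, then it converges uniformly on $\T$ to an element of $\Co$.
\end{lemma}
\begin{proof}
The elements of $\Co$ with $W_0=1$ form a compact subset of $C(\T)$, and none of them vanishes identically on $\T_0$. Hence the coefficients $W_0$ of the sequence are bounded, and the sequence is relatively compact. All its limit points agree on $\T_0$, so they coincide.
\end{proof}

\section{Determinants with a variable mass}
\label{sec:mass}

We shall compare $\Si$ with an embedded disc, and this requires masses that depend on the point. Paragraph~\ref{sub:ren} defines the corresponding determinants. Paragraph~\ref{sub:discrete} discretizes them, and Paragraph~\ref{sub:disc} computes the condensate at the center of a disc. The surface is fixed in this section and the next.

\subsection{Renormalized determinants}
\label{sub:ren}

Let $B\subset\Si$ be the open disc of center $x_0$ and radius $R<r(x_0)$. Identify it with $\{|z|<\rho\}$ in the Poincar\'e disc, so that $\rho=\tanh(R/2)$ and $\Omega=2/(1-|z|^2)$. Set
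\begin{equation}\label{eq:Gpm}
G_\pm(z,w)=\frac{1}{2\pi\sqrt{\Omega(z)\Omega(w)}}
\begin{pmatrix}\dfrac{\pm\rho}{\rho^2-z\bar w}&\dfrac1{z-w}\\[3mm]\dfrac1{\bar z-\bar w}&\dfrac{\pm\rho}{\rho^2-\bar zw}\end{pmatrix}.
\end{equation}
These kernels invert the Dirac operator on $B$ with the boundary conditions $v_2=\pm(z/\rho)v_1$. With $\varpi=\mathrm{diag}(1,-1)$, they are related by $G_-=-\varpi G_+\varpi$.

From now on, $G$ denotes one of the kernels $G_+$, $G_-$, or $G_\chi$ with $\chi\in\T_0$. Any two of them differ by a smooth kernel on their common domain. We let $G(x,x)$ be the diagonal matrix obtained by discarding the two singular entries. The function
\[
k_G(x,y)=\tr\big(G(x,y)G(y,x)\big)+\frac1{2\pi^2d(x,y)^2}
\]
is locally $O(1/d(x,y))$.

A {\bf mass function} is a bounded real function $\mu$, smooth outside finitely many circles. When $G=G_\pm$, we require it to have compact support in $B$. On this support, $|G|\le C/d$. The cyclic product $\prod_{i\in\Z/j}d(x_i,x_{i+1})^{-1}$ is integrable for $j\ge3$. Therefore $G\mu$, acting on $L^2$ of the support, lies in the fourth Schatten class. Moreover, the integrals
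\[
t_j=\int\tr\prod_{i\in\Z/j}G(x_i,x_{i+1})\mu(x_{i+1})\;dx_1\cdots dx_j\qquad(j\neq2)
\]
converge absolutely.

We use the regularized determinant $\det_4$; see~\cite[Chapter 9]{Sim}. It is continuous on the fourth Schatten class, vanishes exactly when $1+T$ is not invertible, and satisfies $|\det_4(1+T)|\le\exp(C\|T\|_4^4)$. For a matrix $T$,
\begin{equation}\label{eq:det4}
\det(1+T)=\det\nolimits_4(1+T)\exp\big(\tr T-\tfrac12\tr T^2+\tfrac13\tr T^3\big).
\end{equation}

\begin{definition}
The {\bf renormalized determinant} is
\[
\Delta_G(\mu)=\det\nolimits_4(1+G\mu)\,\exp\Big(t_1-\frac12\iint k_G(x,y)\mu(x)\mu(y)\,dx\,dy+\frac{t_3}3\Big).
\]
\end{definition}

If $1+G\mu$ is invertible, set $G^\mu=(1+G\mu)^{-1}G$. Where $\mu$ is smooth, define $O_G(\mu;x)$ as in~\eqref{eq:O}, with $G^\mu$ and $\mu(x)$ in place of $G^m_\chi$ and $m$. This is a continuous function of $x$. Indeed,
\begin{equation}\label{eq:Born}
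G^\mu=G-G\mu G+G\mu G\mu G^\mu ,
\end{equation}
the last kernel is continuous, and $\tr(G\mu G)(y,x)$ equals $\frac{\mu(x)}\pi\log d(x,y)$ plus a continuous function. We shorten the subscripts $G_\chi$ and $G_\pm$ to $\chi$ and $\pm$.

\begin{lemma}\label{lemma:var}
Let $G,G'$ be two of our kernels, and let $f$ be smooth with compact support in their common domain. Let $\mu,\mu'$ be mass functions that are equal and smooth near this support, with $1+G\mu$ and $1+G'\mu'$ invertible. Then
\[
\frac d{dt}\Big|_{t=0}\log\frac{e^{ct}\Delta_G(\mu+tf)}{\Delta_{G'}(\mu'+tf)}=\int f(x)\big(O_G(\mu;x)-O_{G'}(\mu';x)\big)\,dx,
\]
where $c=\frac1{2\pi^2}\iint f(x)(\mu-\mu')(y)\,d(x,y)^{-2}\,dx\,dy$.
\end{lemma}
\begin{proof}
With $T=G\mu$, the logarithmic derivative of the factor $\det_4$ equals $-\tr(T^3(1+T)^{-1}Gf)$. Adding the other factors, the derivative of $\log\Delta_G(\mu+tf)$ is the integral of $f(x)$ against
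\[
\tr G(x,x)-\int k_G(x,y)\mu(y)\,dy+\tr(G\mu G\mu G^\mu)(x,x).
\]
Subtract the same expression for $G'$ and $\mu'$, and compare with~\eqref{eq:Born}. The first and third terms match. Since $G-G'$ is smooth, $\tr(G\mu G-G'\mu'G')$ is continuous at $(x,x)$, with value
\[
\int\Big(k_G(x,y)\mu(y)-k_{G'}(x,y)\mu'(y)-\frac{(\mu-\mu')(y)}{2\pi^2d(x,y)^2}\Big)dy .
\]
This accounts for the second term and for the constant $c$.
\end{proof}

\subsection{A discretization}
\label{sub:discrete}

For small $\eps>0$, fix a maximal $\eps$-separated set $\Lambda\subset\Si$. Its Voronoi cells have diameter at most $2\eps$ and area of order $\eps^2$. For $x\in\Lambda$, let $a_x$ be $\mu(x)$ times the area of the cell of $x$. Set
\[
q_\eps(\mu)=\frac1{4\pi^2}\sum_{x\neq y}\frac{a_xa_y}{d(x,y)^2}.
\]
Let $G_\eps$ be the block matrix $(G(x,y))$, indexed by the points of $\Lambda$ in the support of $\mu$. Let $\sigma=(\sigma_x)$ be independent uniform signs. Viewing $a$ and $\sigma$ as diagonal matrices, define
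\[
T_\sigma=G_\eps\,a\,(1+\sigma\varpi),\qquad
T'_\sigma=\begin{pmatrix}0&G_\eps a(1-\sigma)\\G_\eps a(1+\sigma)&0\end{pmatrix}.
\]
The second matrix is only used for $G=G_+$. The signs will prevent two opposite charges from occupying the same site.

\begin{lemma}\label{lemma:conv}
As $\eps\to0$,
\begin{align*}
e^{-q_\eps(\mu)}\,\E\det(1+T_\sigma)&\longrightarrow\Delta_G(\mu),\\
e^{-q_\eps(\mu)}\,\E|\det(1+T'_\sigma)|^{1/2}&\longrightarrow|\Delta_+(\mu)\Delta_-(\mu)|^{1/2}.
\end{align*}
\end{lemma}
\begin{proof}
Let $T_0=G_\eps a$. For $j\neq2$, write $\tr T_\sigma^j$ as an integral over $j$ points, the integrand being evaluated at the centers of their cells. This integrand is bounded if $j=1$. If $j\ge3$, it is dominated by a multiple of $\prod d(x_i,x_{i+1})^{-1}$. Hence $\tr T_\sigma^j$ is bounded, and $\tr T_0^j\to t_j$.

Similarly, $\E|\tr T_\sigma^j-\tr T_0^j|^2$ is an integral over $2j$ points. Its integrand vanishes when they lie in distinct cells. By dominated convergence, $\tr T_\sigma^j\to t_j$ in probability.

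After conjugation by the square roots of the cell areas, the same domination bounds $\|T_\sigma\|_4$ uniformly. So the entire functions $w\mapsto\det_4(1+wT_\sigma)$ are locally uniformly bounded. Their Taylor coefficients are polynomials in the traces with $j\ge4$. It follows that $\det_4(1+T_\sigma)$ is bounded, and tends to $\det_4(1+G\mu)$ in probability.

It remains to treat $j=2$. By the definition of $k_G$,
\[
\tfrac12\tr T_0^2+q_\eps(\mu)\longrightarrow\tfrac12\iint k_G(x,y)\mu(x)\mu(y)\,dx\,dy.
\]
Moreover,
\[
\tr T_\sigma^2-\tr T_0^2=\sum_xb_x\sigma_x+\sum_{x\neq y}c_{xy}\sigma_x\sigma_y+O(\eps^2),
\]
with $b_x=O(\eps^2|\log\eps|)$ and $c_{xy}=O(\eps^4d(x,y)^{-2})$. Both $\sum|b_x|^2$ and $\sum|c_{xy}|^2$ tend to zero. By the Hoeffding and Hanson--Wright inequalities~\cite{RV}, this difference tends to zero in probability, and each of its exponential moments stays bounded. Thus~\eqref{eq:det4} shows that $e^{-q_\eps}\det(1+T_\sigma)$ is bounded in $L^2$ and tends to $\Delta_G(\mu)$ in probability. This proves the first claim.

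The same estimates apply to $T'_\sigma$. Its value at $\sigma=0$ is conjugate to the direct sum of $G_\eps a$ and $-G_\eps a$, and $-G_+$ is conjugate to $G_-$. Hence $e^{-2q_\eps}\det(1+T'_\sigma)$ tends to $\Delta_+(\mu)\Delta_-(\mu)$ in the same sense.
\end{proof}

\subsection{The hyperbolic disc}
\label{sub:disc}

Let $B'\subset B$ be the concentric disc of radius $R'<R$, and let $\nu=m1_{B'}$ with $m\in\R$.

\begin{lemma}\label{lemma:disc}
There are real numbers $\kappa_R(m)$, depending only on $R$ and $m$, with the following properties.
\begin{enumerate}
\item The operators $1+G_\pm\nu$ are invertible, and $O_\pm(\nu;x_0)\to\pm\kappa_R(\pm m)$ as $R'\to R$.
\item For $R\le1$ and $|m|\le1$, we have $|\kappa_R(m)|\le C/R$ with $C$ absolute.
\item As $R\to\infty$, $\kappa_R(m)\to\kappa(m)$ locally uniformly on $(-\frac12,\frac12)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $G_-=-\varpi G_+\varpi$, it suffices to treat $G_+$. In this proof, $z=re^{i\vartheta}$.

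An element of the kernel of $1+G_+\nu$ extends to a continuous solution $v$ of $(D+\nu)v=0$ on $\bar B$, with $v_2=e^{i\vartheta}v_1$ on the boundary. Each Fourier mode $(f_1e^{in\vartheta},f_2e^{i(n+1)\vartheta})$ of $\Omega^{1/2}v$ satisfies
\[
f_1'-\frac nrf_1+\Omega\nu f_2=0,\qquad f_2'+\frac{n+1}rf_2+\Omega\nu f_1=0.
\]
Consequently,
\begin{equation}\label{eq:mono}
\big(r(|f_1|^2-|f_2|^2)\big)'=(2n+1)(|f_1|^2+|f_2|^2).
\end{equation}
The function being differentiated vanishes at $0$ and at $\rho$, so $v=0$. This proves invertibility.

By rotational symmetry, the first column of $2\pi\sqrt{\Omega(z)\Omega(0)}\,G_+^\nu(z,0)$ has the form $(F(r),e^{i\vartheta}H(r)/r)$, with $F,H$ real and $H(0)=1$. The second column is obtained by conjugating and swapping the entries. Hence
\begin{equation}\label{eq:center}
2\pi\,O_+(\nu;x_0)=\lim_{r\to0}\big(F(r)+2m\log 2r\big).
\end{equation}
The functions $F$ and $H$ are constant outside $B'$, where $H=\rho F$. Inside $B'$,
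\begin{equation}\label{eq:ODE}
F'=-\frac{2mH}{r(1-r^2)},\qquad H'=-\frac{2mrF}{1-r^2}.
\end{equation}
Every solution of~\eqref{eq:ODE} has $F=O(|\log r|)$ and $H=H(0)+O(r^2|\log r|)$. Both $H(0)$ and the limit in~\eqref{eq:center} are linear forms on the plane of solutions. By~\eqref{eq:mono}, a nonzero solution with $H(\rho)=\rho F(\rho)$ has $H(0)\neq0$. Normalize it by $H(0)=1$, and let $2\pi\kappa_R(m)$ be its limit~\eqref{eq:center}. Claim (i) follows by continuous dependence on $R'$.

For this solution, \eqref{eq:mono} gives $r|F|\le|H|$. So $H$ does not vanish, and $y=F/H$ satisfies
\[
y'=-\frac{2m(1-r^2y^2)}{r(1-r^2)},\qquad y(\rho)=\frac1\rho,\qquad r|y|\le1.
\]
If $R\le1$ and $|m|\le1$, this gives $|y|\le1/\rho+C\log(\rho/r)$. Integrating once more yields $2\pi\kappa_R(m)=1/\rho+2m\log2\rho+O(1)$, which proves (ii).

Finally, put $w=1-r^2$. For $m>-1/2$, a solution of~\eqref{eq:ODE} is
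\[
(F_m,H_m)=c_mw^m\big({}_2F_1(m,m+1;2m+1;w),\;{}_2F_1(m,m;2m+1;w)\big),
\]
with $c_m=\Gamma(1+m)^2/\Gamma(1+2m)$. This follows from Euler's transformation and the rule $(w^a\,{}_2F_1(a,b;c;w))'=aw^{a-1}\,{}_2F_1(a+1,b;c;w)$. The standard expansions at $w=1$ give $H_m\to1$ and
\[
F_m=1+2m\big(\psi(1)-\psi(1+m)-\log r\big)+o(1)\qquad(r\to0).
\]
So the limit~\eqref{eq:center} for this solution is $2\pi\kappa(m)$. When $m>0$, the corresponding spinor is square integrable at infinity, which confirms~\eqref{eq:kappa}.

For $|m|<1/2$, a second, independent solution is $(-F_{-m},H_{-m})$. The solution defining $\kappa_R(m)$ is therefore $(1-t)(F_m,H_m)+t(-F_{-m},H_{-m})$, where
\[
(1-t)(H_m-\rho F_m)+t(H_{-m}+\rho F_{-m})=0\quad\text{at }r=\rho.
\]
As $w=1-\rho^2\to0$, the first bracket is $O(w^{1+m})$, and the second is equivalent to $2c_{-m}w^{-m}$. Hence $t=O(w^{1+2m})$, locally uniformly in $m$. Since $\kappa_R(m)=(1-t)\kappa(m)-t\kappa(-m)$, claim (iii) follows.
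\end{proof}

\section{A correlation inequality for the alternating sum}
\label{sec:ineq}

We now write the finite determinants of Paragraph~\ref{sub:discrete} as Gaussian expectations of a positive weight. An inequality of Ginibre type for this weight then passes to the limit. All mass functions in this section are nonnegative.

\subsection{Three Gaussian fields}
\label{sub:fields}

Let $\varphi$, $\varphi^D$ and $\varphi^N$ be the Gaussian free fields on $\Si$, on $B$ with Dirichlet conditions, and on $B$ with Neumann conditions. In each case, the covariance is $4\pi$ times the Green function. Write $\W_D$ and $\W_N$ for the Coulomb weights of the last two covariances.

For $x\in\Lambda$, let $\varphi_x$ be the average of $\varphi$ on the circle of radius $\eps/3$ around $x$, and likewise for the other fields. These circles bound disjoint discs. Let $\omega$ be an independent uniform angle. For $\alpha\in H^1(\Si;\Z)$, set
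\[
\Phi^\alpha_x=\omega+\varphi_x+2\pi\int_{x_0}^x\alpha,\qquad\Phi^D_x=\varphi^D_x,\qquad\Phi^N_x=\omega+\varphi^N_x .
\]

Put $\eps'=2\tanh(\eps/6)$. By the mean value property, each of $\Phi^0$, $\Phi^D$ and $\Phi^N$ satisfies
\begin{equation}\label{eq:char}
\E\exp\Big(i\sum_xs_x\Phi_x\Big)=(\eps')^{|s|}\,\W(s)
\end{equation}
with its own Coulomb weight. For $\Phi^0$ and $\Phi^N$, this holds for neutral $s$, and the expectation vanishes otherwise. (On $\Si$, circle averaging also adds a constant to all the covariances, which cancels by neutrality.)

The {\bf activities} of a mass function $\mu$ are $z_x=a_x/(2\pi\eps')=O(\eps)$. For small $\eps$, the weight
\[
w_z(\Phi)=\prod_{x\in\Lambda}(1+2z_x\cos\Phi_x)
\]
is positive. We also denote it by $w_\mu$.

\begin{proposition}\label{prop:finite}
For $G=G_\chi$ with $\chi\in\T_0$,
\begin{equation}\label{eq:closed}
|\theta[\chi](0)|^2\,\E\det(1+T_\sigma)=\frac1{\sqrt{\det2Y}}\sum_\alpha e_\chi(\alpha)\,e^{-\pi\|\alpha\|^2/2}\,\E w_\mu(\Phi^\alpha),
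\end{equation}
and the right-hand side belongs to $\Co$. For $G=G_+$,
\[
\E\det(1+T_\sigma)=\E w_\mu(\Phi^D),\qquad\E|\det(1+T'_\sigma)|^{1/2}=\E w_\mu(\Phi^N).
\]
\end{proposition}
\begin{proof}
Let $\Lambda_\pm=\{\sigma=\pm1\}$ and $a_I=\prod_{x\in I}a_x$. For $s=1_I-1_J$, let $M(s)$ be the principal minor of $G_\eps$ that uses the first component at the points of $I$ and the second at those of $J$. Then
\[
\det(1+T_\sigma)=\sum_{I\subset\Lambda_+,\,J\subset\Lambda_-}2^{|s|}a_Ia_JM(s),\qquad\text{so}\quad\E\det(1+T_\sigma)=\sum_sa_Ia_JM(s).
\]
On the other hand, $w_\mu(\Phi)=\sum_sz_Iz_J\exp(i\sum_xs_x\Phi_x)$.

For $G_\chi$, the number $(2\pi)^{|s|}M(s)$ equals $|\det S_\chi(I,J)|^2$ if $s$ is neutral, and zero otherwise. So~\eqref{eq:closed} follows from Proposition~\ref{prop:boson} and~\eqref{eq:char}. The expansion of $\E w_\mu(\Phi^0)$ has nonnegative terms, and passing to $\Phi^\alpha$ multiplies them by phases. Thus $0<\E w_\mu(\Phi^\alpha)\le\E w_\mu(\Phi^0)$, which gives membership in $\Co$.

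For the disc, rescale the coordinate so that $B$ becomes the unit disc, and identify points with their coordinates. Then
\begin{align*}
\W_D(s)&=\prod_x\frac{1}{\Omega(x)(1-|x|^2)}\prod_{\{x,y\}}\Big|\frac{x-y}{1-x\bar y}\Big|^{2s_xs_y},\\
\W_N(s)&=\prod_x\frac{1-|x|^2}{\Omega(x)}\prod_{\{x,y\}}\big|(x-y)(1-x\bar y)\big|^{2s_xs_y},
\end{align*}
with products over the support of $s$. Up to row and column factors, the matrix in~\eqref{eq:Gpm} has entries $1/(\xi_i-\eta_j)$, with $\xi=(z,1/\bar z)$ and $\eta=(1/\bar w,w)$. Cauchy's determinant formula therefore gives
\[
(2\pi)^{|s|}|M(s)|=\W_D(s),\qquad(2\pi)^{2k}|\det G_+(I,J)|=\W_N(s).
\]
In the second identity, $|I|=|J|=k$, and $G_+(I,J)$ is the full $2k\times2k$ block.

The matrix defining $M(s)$ has two positive definite diagonal blocks, and off-diagonal blocks of the form $U$ and $-U^*$. Taking a Schur complement shows that $M(s)>0$. This proves the Dirichlet identity.

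The determinant of $G_+(I,J)$ is real, since complex conjugation swaps the two components. It does not vanish on the connected space of configurations of distinct points. Letting the points of $J$ approach those of $I$ shows that its sign is $(-1)^k$.

Next, $G_+(y,x)$ is the adjugate of $G_+(x,y)$. Let $\jmath=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Consider the matrix with diagonal blocks $\jmath$, with blocks $2\sqrt{a_xa_y}\,\jmath\,G_+(x,y)$ when $\sigma_x\neq\sigma_y$, and with zeros elsewhere. It is skew-symmetric, and its determinant is $\det(1+T'_\sigma)$. Expanding its Pfaffian along the diagonal blocks gives
\[
\sum_{k\ge0}\ \sum_{\substack{I\subset\Lambda_+,\,J\subset\Lambda_-\\|I|=|J|=k}}4^ka_Ia_J\,(-1)^k\det G_+(I,J).
\]
All terms are nonnegative, so this sum equals $|\det(1+T'_\sigma)|^{1/2}$. Averaging over $\sigma$ proves the Neumann identity.
\end{proof}

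Multiply~\eqref{eq:closed} by $e^{-q_\eps(\mu)}$ and let $\eps\to0$. By Lemmas~\ref{lemma:cone} and~\ref{lemma:conv}, the right-hand side converges uniformly on $\T$ to an element of $\Co$. We denote it by $\chi\mapsto\D_\chi(\mu)$. On $\T_0$, it equals $|\theta[\chi](0)|^2\Delta_\chi(\mu)$.

\begin{corollary}\label{cor:pos}
For $m\ge0$, the function $\chi\mapsto\zeta(\frac12+m,\chi)$ is a positive multiple of $\chi\mapsto\D_\chi(m)$. In particular,
\[
\zeta(\tfrac12+m,\chi)=\sum_\alpha e_\chi(\alpha)W_\alpha(m),\qquad0\le W_\alpha(m)\le W_0(m)e^{-\pi\|\alpha\|^2/2},
\]
and $A(m)=\sum_\alpha W_\alpha(m)>0$. At $m=0$, the upper bound on $W_\alpha$ is an equality.
\end{corollary}
\begin{proof}
Let $\chi,\chi'\in\T_0$. By Lemma~\ref{lemma:var} with $f=1$ and by~\eqref{eq:trace}, the ratios $\D_\chi(m)/\D_{\chi'}(m)$ and $\zeta(\frac12+m,\chi)/\zeta(\frac12+m,\chi')$ have the same logarithmic derivative in $m$. They agree at $m=0$ by~\eqref{eq:Quillen}. The two functions are therefore proportional on $\T_0$, and on $\T$ by continuity. Both have positive mean. The last claim is Proposition~\ref{prop:boson} with $s=0$.
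\end{proof}

\subsection{An approximate Ginibre inequality}
\label{sub:Gin}

Ginibre's argument does not apply exactly to the factor $1+2z\cos\Phi$. However, the defect is of order $z^4$ per site, and this is negligible for us.

Let $\xi$ be a nondegenerate centered Gaussian vector, and let $(\Phi_x)_{x\in\Lambda}$ be linear forms in $\xi$. Let $H=\R^i\times\Z^j\times\{0\}^k$ be a coordinate subgroup of its state space. We write $\E_H$ for the expectation under the Gaussian density restricted to $H$ and normalized.

\begin{lemma}\label{lemma:Gin}
Let $z,z',z''$ be nonnegative functions on $\Lambda$ with $z'z''=0$ and $z+z'+z''\le\beta\le1/10$. Then, with $C$ absolute,
\[
\E_H[w_{z+z'+z''}]\;\E[w_z]\ \ge\ e^{-C|\Lambda|\beta^4}\;\E_H[w_{z+z''}]\;\E[w_{z+z'}].
\]
\end{lemma}
\begin{proof}
Weighting by $\exp(J\cos t\xi_l)$ and letting $J\to\infty$ restricts $\xi_l$ to $(2\pi/t)\Z$. Letting $t\to0$ afterwards restricts it to $0$. So it suffices to prove the inequality with $\E_H[\,\cdot\,]$ replaced by $\E[\,\cdot\,e^V]$, where $V=\sum_lJ_l\cos t_l\xi_l$ and $J_l\ge0$.

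Write each side as an expectation over two independent copies of $\xi$. These can be written $\eta+\eta'$ and $\eta-\eta'$, with $\eta,\eta'$ independent, identically distributed, centered Gaussian vectors. Call a function of $(\eta,\eta')$ {\em positive} if it is a uniformly convergent sum of terms $h(\eta)h(\eta')$, with $h$ real and bounded. Positive functions have nonnegative expectation, and are stable under sums and products. Call a function {\em good} if it has the form $P-Q$, with $P$ and $Q$ positive, $P$ even in $\eta'$ and $Q$ odd in $\eta'$. Products of good functions are good.

The function $e^{V(\eta+\eta')}$ is good, because
\[
e^{J\cos(a+b)}=e^{J\cos a\cos b}\big(\cosh(J\sin a\sin b)-\sinh(J\sin a\sin b)\big).
\]
Consider a site $x$ with activities $p$ and $q$ in the two copies. With $a=\Phi_x(\eta)$ and $b=\Phi_x(\eta')$, it contributes $(1+2p\cos(a+b))(1+2q\cos(a-b))$. Add $4p^2q^2\cos2a\cos2b$ to this factor. This multiplies it by $1+O(\beta^4)$, and turns it into
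\[
(1+2pq\cos2a)(1+2pq\cos2b)+2(p+q)\cos a\cos b-2(p-q)\sin a\sin b .
\]
This expression is good if $p\ge q$. Exchanging $p$ and $q$ changes the sign of its odd part.

On the left-hand side of the lemma, $p\ge q$ at every site. The right-hand side is obtained by exchanging $p$ and $q$ on the support of $z'$. Let $P_1-Q_1$ be the product of the modified factors of the left-hand side over this support. Let $P_2-Q_2$ be the product of all the others, including $e^V$. The difference of the two modified expectations is
\[
\E\big[\big((P_1-Q_1)-(P_1+Q_1)\big)(P_2-Q_2)\big]=2\,\E[Q_1Q_2]\ge0,
\]
since $Q_1P_2$ is odd in $\eta'$. Undoing the modification costs a factor $\exp O(|\Lambda|\beta^4)$.
\end{proof}

\subsection{The comparison theorem}
\label{sub:comp}

For $m>0$, define two averages of the condensate:
\begin{align*}
O_{\Arf}(m;x)&=\frac1{2^gA(m)}\sum_{\lambda\in\Sp(\Si)}(-1)^{\Arf(\lambda)}\zeta(\tfrac12+m,\lambda)\,O_\lambda(m;x),\\
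O_{\T}(m;x)&=\frac1{W_0(m)}\int_\T\zeta(\tfrac12+m,\chi)\,O_\chi(m;x)\,d\chi.
\end{align*}

\begin{theorem}\label{thm:comp}
On every closed hyperbolic surface, for $m>0$, $x_0\in\Si$ and $0<R<r(x_0)$,
\[
O_{\Arf}(m;x_0)\ \ge\ \frac{\kappa_R(m)-\kappa_R(-m)}2,\qquad O_\T(m;x_0)\ \le\ \kappa_R(m).
\]
\end{theorem}
\begin{proof}
Take concentric discs $B'\subset B\subset B''$ of radii $R'<R<R''<r(x_0)$. Let $\mu$ vanish on the annulus $B''\setminus B'$ and equal $m$ elsewhere, and let $\nu=m1_{B'}$. Fix a smooth function $f\ge0$ with compact support in $B'$, and $t\ge0$. We shall apply Lemma~\ref{lemma:Gin} twice. Each time, $|\Lambda|\beta^4=O(\eps^2)$, and $\omega$ is obtained from a Gaussian variable whose variance tends to infinity.

\smallskip
\noindent{\bf The Neumann comparison.}
Let $\alpha$ be Gaussian in $H^1(\Si;\R)$, with density proportional to $e^{-\pi\|\alpha\|^2/2}$. Then $d\varphi+2\pi\alpha$ is $\sqrt{4\pi}$ times the white noise on the Hilbert space of closed $1$-forms. Choose the paths from $x_0$ to points of $B$ inside $B$.

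Let $s$ be a real function on $\Lambda\cap B'$ with sum zero. The variance of $\sum_xs_x(\varphi_x+2\pi\int_{x_0}^x\alpha)$ is $4\pi\sup(\sum_xs_xh_x)^2$, where $h_x$ denotes a circle average. The supremum is over the primitives $h$ on $B$ of the closed forms of norm at most $1$ on $\Si$. The variance of $\sum_xs_x\varphi^N_x$ is given by the same supremum over all $h$ with $\|dh\|_{L^2(B)}\le1$, so it is at least as large. Hence there is an independent centered Gaussian vector $(\Xi_x)$, vanishing outside $B'$, such that
\[
\Phi_x=\omega+\varphi_x+2\pi\int_{x_0}^x\alpha+\Xi_x
\]
has the law of $\Phi^N$ on $\Lambda\cap B'$, modulo $2\pi$.

Let $H$ be the subgroup where $\alpha$ has integer periods and the Gaussian coordinates generating $\Xi$ vanish. Take for $z,z',z''$ the activities of $\nu$, $tf$ and $\mu-\nu$. The lemma gives
\begin{equation}\label{eq:N}
\frac{\sum_\alpha e^{-\pi\|\alpha\|^2/2}\,\E w_{\mu+tf}(\Phi^\alpha)}{\sum_\alpha e^{-\pi\|\alpha\|^2/2}\,\E w_{\mu}(\Phi^\alpha)}\ \ge\ e^{-O(\eps^2)}\,\frac{\E w_{\nu+tf}(\Phi^N)}{\E w_\nu(\Phi^N)}.
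\end{equation}

\smallskip
\noindent{\bf The Dirichlet comparison.}
By the Markov property, $\varphi$ is, modulo constants, the sum of $\varphi^D$ (extended by zero) and an independent Gaussian field. Let $H$ be the subgroup where this second field and $\omega$ vanish. Take for $z,z'$ the activities of $\mu$ and $tf$, and $z''=0$. Under $\E_H$, the sites outside $B''$ contribute a constant factor, which cancels. Thus
\begin{equation}\label{eq:Dir}
\frac{\E w_{\mu+tf}(\Phi^0)}{\E w_\mu(\Phi^0)}\ \le\ e^{O(\eps^2)}\,\frac{\E w_{\nu+tf}(\Phi^D)}{\E w_\nu(\Phi^D)}.
\end{equation}

\smallskip
\noindent{\bf The limit $\eps\to0$.}
The kernels $G^m_\chi$ depend continuously on $\chi\in\T$, and are uniformly $O(1/d)$. So $G_\chi^m(\mu+tf-m)$ has small operator norm if $t$ is small and the annulus is thin, which we now assume. The Neumann series shows that $D_\chi+\mu+tf$ is invertible for all $\chi\in\T$. It also shows that $O_\chi(\mu+tf;x)$ is jointly continuous in $\chi\in\T$, $t$ and $x\in B'$.

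Let $\D_{\Arf}$ and $\D_\T$ be the Arf sum and the mean of $\D_\chi$. They are positive at $\mu+tf$. Since $q_\eps$ is a quadratic form,
\[
q_\eps(\mu+tf)-q_\eps(\mu)-q_\eps(\nu+tf)+q_\eps(\nu)\longrightarrow ct,
\]
where $c$ is the constant of Lemma~\ref{lemma:var} for the pair $\mu,\nu$. By Proposition~\ref{prop:finite} and Lemma~\ref{lemma:conv}, the inequalities~\eqref{eq:N} and~\eqref{eq:Dir} become
\begin{equation}\label{eq:limit}
\begin{aligned}
e^{ct}\,\frac{\D_{\Arf}(\mu+tf)}{\D_{\Arf}(\mu)}&\ge\left|\frac{\Delta_+(\nu+tf)\Delta_-(\nu+tf)}{\Delta_+(\nu)\Delta_-(\nu)}\right|^{1/2},\\
e^{ct}\,\frac{\D_\T(\mu+tf)}{\D_\T(\mu)}&\le\frac{\Delta_+(\nu+tf)}{\Delta_+(\nu)}.
\end{aligned}
\end{equation}
The denominators on the right are nonzero by Lemma~\ref{lemma:disc}.

\smallskip
\noindent{\bf Differentiation.}
For $\chi\in\T_0$ and small $t$, Lemma~\ref{lemma:var} shows that $e^{ct}\D_\chi(\mu+tf)/\Delta_\pm(\nu+tf)$ equals its value at $t=0$ times
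\[
\exp\int_0^t\!\!\int f(x)\big(O_\chi(\mu+t'f;x)-O_\pm(\nu+t'f;x)\big)\,dx\,dt'.
\]
By continuity, this holds for all $\chi\in\T$, including the spin structures with zero modes. Both inequalities~\eqref{eq:limit} are equalities at $t=0$. We differentiate them there, and then let $f$ tend to the point mass at $x_0$. This yields
\begin{gather*}
\sum_\lambda(-1)^{\Arf(\lambda)}\D_\lambda(\mu)\Big(O_\lambda(\mu;x_0)-\frac{O_+(\nu;x_0)+O_-(\nu;x_0)}2\Big)\ge0,\\
\int_\T\D_\chi(\mu)\big(O_\chi(\mu;x_0)-O_+(\nu;x_0)\big)\,d\chi\le0.
\end{gather*}

Finally, let $R'$ and $R''$ tend to $R$. The Neumann series gives $O_\chi(\mu;x_0)\to O_\chi(m;x_0)$, uniformly in $\chi$. By dominated convergence, $\D_\chi(\mu)\to\D_\chi(m)$ on $\T_0$, and Lemma~\ref{lemma:cone} makes this uniform on $\T$. We conclude with Corollary~\ref{cor:pos} and Lemma~\ref{lemma:disc}(i).
\end{proof}

\section{The thermodynamic limit}
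\label{sec:limit}

From now on, $\Si=\Si_n$ runs through a sequence with few short geodesics, and we drop the index $n$. We prove the main theorem in Paragraph~\ref{sub:proof}, and draw some consequences in Paragraph~\ref{sub:cons}.

\subsection{Computing the free energy}
\label{sub:proof}

The hypothesis~\eqref{eq:few} enters only through the next lemma.

\begin{lemma}\label{lemma:geom}
For fixed $R>0$ and $s>1$,
\[
\int_{\{r\le R\}}\Big(1+\frac1{r(x)}\Big)dx=o(g)\qquad\text{and}\qquad\log\zeta(s)=o(g).
\]
\end{lemma}
\begin{proof}
If $r(x)\le R$, the shortest geodesic loop at $x$ is homotopic to a primitive closed geodesic of some length $\ell\le2R$. On the associated cylinder, let $t$ be the signed distance to the core. Then $\sinh r=\cosh t\,\sinh(\ell/2)$, and the area element is $\ell\cosh t\,dt$. So this geodesic contributes at most $C_R(1+|\log\ell|)\le C'_R/\ell$ to the integral. This proves the first claim.

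A geodesic of length $\ell$ contributes at most $C/\ell$ to $-\log\zeta(s)$, and at most $Ce^{-s\ell}$ if $\ell\ge1$. By~\cite[Lemma 6.6.4]{Bus}, there are $O(ge^L)$ primitive closed geodesics with length in $[2,L]$. Hence $-\log\zeta(s)\le o(g)+C_s\,g\,e^{-(s-1)L}$ for each fixed $L\ge2$. Letting $L\to\infty$ proves the second claim.
\end{proof}

Together with~\eqref{eq:det} and Corollary~\ref{cor:pos}, the following statement gives the theorem of the introduction.

\begin{theorem}\label{thm:main}
Uniformly in $m\ge0$,
\[
\frac{\log A(m)}{g-1}\longrightarrow\delta(m)\qquad\text{and}\qquad\frac{\log W_0(m)}{g-1}\longrightarrow0.
\]
\end{theorem}
\begin{proof}
Set
\[
\mathsf a(m)=\frac{\log A(m)}{g-1}-\delta(m),\qquad\mathsf b(m)=\frac{\log W_0(m)}{g-1}.
\]
Fix $0<\eta<1/4$, and let $m_1=\frac12+\eta$. Below, $C$ denotes absolute constants, and the terms $o(1)$ are uniform in $m$.

\smallskip
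\noindent{\bf Large mass.}
Let $m\ge m_1$ and $s=\frac12+m$. By Corollary~\ref{cor:pos}, $A(m)$ is the sum of the moduli of the Fourier coefficients of $\chi\mapsto\zeta(s,\chi)$. This is a Banach algebra norm. By~\eqref{eq:Euler}, the norm of $\log\zeta(s,\cdot)$ is at most $-\log\zeta(s)$. The same formula shows that the positive number $\zeta(s,\chi)$ is at least $\zeta(s)$. Therefore
\[
\zeta(1+\eta)\le\zeta(s)\le W_0(m)\le A(m)\le\zeta(s)^{-1}\le\zeta(1+\eta)^{-1}.
\]
By Lemma~\ref{lemma:geom}, $\mathsf a$ and $\mathsf b$ are $o(1)$ on $[m_1,\infty)$.

\smallskip
\noindent{\bf Zero mass.}
Poisson summation on a lattice of rank $2g$ and covolume $1$ gives
\[
\frac{A(0)}{W_0(0)}=\sum_\alpha e^{-\pi\|\alpha\|^2/2}\ge2^g.
\]
Euler's integral $\int_0^{\pi/2}x\cot x\,dx=\frac\pi2\log2$ gives $\delta(0)=\log2$. Hence $\mathsf b(0)\le\mathsf a(0)$.

\smallskip
\noindent{\bf Monotonicity.}
By~\eqref{eq:trace}, for $m>0$,
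\[
(\log A)'=\int_\Si\big(O_{\Arf}(m;x)-\kappa(m)\big)dx,\qquad(\log W_0)'=\int_\Si\big(O_\T(m;x)-\kappa(m)\big)dx.
\]
Apply Theorem~\ref{thm:comp} at $x$ with radius $\min(1,r(x)/2)$. For $m\le1$, Lemma~\ref{lemma:disc}(ii) shows that the first integrand is at least $-C(1+1/r)$, and the second at most $C(1+1/r)$. So for large $n$, we have $\mathsf a'\ge-C$ and $\mathsf b'\le C$ on $(0,1]$.

Now let $m\le\frac12-\eta$, and fix a large $R$. On $\{r\le R\}$ we keep the bounds just obtained, whose integral is $o(g)$. Elsewhere we apply Theorem~\ref{thm:comp} with radius $R$. As $R\to\infty$, Lemma~\ref{lemma:disc}(iii) and~\eqref{eq:refl} give
\[
\frac{\kappa_R(m)-\kappa_R(-m)}2-\kappa(m)\longrightarrow-\frac m2\cot(\pi m)=\frac{\delta'(m)}{4\pi},\qquad\kappa_R(m)-\kappa(m)\longrightarrow0,
\]
uniformly in this range of $m$. The area of $\Si$ is $4\pi(g-1)$. Therefore $\mathsf a'\ge-o(1)$ and $\mathsf b'\le o(1)$ on $(0,\frac12-\eta]$.

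\smallskip
\noindent{\bf Conclusion.}
Write $x\preceq y$ for $x\le y+C\eta+o(1)$. For $0\le m\le m_1$, the three steps give
\[
0\preceq\mathsf b(m_1)\preceq\mathsf b(m)\preceq\mathsf b(0)\le\mathsf a(0)\preceq\mathsf a(m)\preceq\mathsf a(m_1)\preceq0 .
\]
Since $\eta$ is arbitrary, $\mathsf a$ and $\mathsf b$ tend to zero uniformly.
\end{proof}

\subsection{Consequences and examples}
\label{sub:cons}

We first record the standard behavior of the individual terms. It shows that $\delta$ comes entirely from the summation over spin structures.

\begin{lemma}\label{lemma:single}
We have $\log\zeta(\frac12+m,\chi)=o(g)$, uniformly in $\chi\in\T$ and locally uniformly in the sector $|\arg m|<\pi/4$.
\end{lemma}
\begin{proof}
Let $h_\chi(t)$ be $\sum_ke^{-tp_k^2}$ minus the identity term of the trace formula. Then
\[
\log\zeta(\tfrac12+m,\chi)=-\int_0^\infty e^{-m^2t}h_\chi(t)\,\frac{dt}t .
\]
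The function $h_\chi$ is a sum over closed geodesics. It is bounded in modulus by the sum $h$ in which all holonomies equal $1$, and $\int_0^\infty e^{-t}h(t)\,dt/t=-\log\zeta(3/2)=o(g)$. So for fixed $T$, the range $t\le T$ contributes $o(g)$.

The same bound shows that the heat trace is $O(g)$ at some time in $[1,2]$, hence at all times $t\ge2$. So the range $t\ge T$ contributes $O(g\,e^{-T\,\mathrm{Re}\,m^2})$. It remains to let $T\to\infty$.
\end{proof}

By Corollary~\ref{cor:pos}, the numbers $W_\alpha(m)/A(m)$ form a probability measure on $H^1(\Si;\Z)$. It is the limiting law of the winding class $\alpha$ of the field $\Phi^\alpha$ under the weight $w_m$. It plays the role of the law of the height monodromy of a dimer covering.

\begin{corollary}\label{cor:main}
Let $\mathsf f(m)=u(|m|)+\delta(|m|)$ be the limiting free energy.
\begin{enumerate}
\item The function $\mathsf f$ is of class $C^1$, and is real analytic except at $\pm1/2$. There, its second derivative has a jump of size $\pi^2$. For $|m|\le1/2$,
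\[
\mathsf f(m)=4\zeta_{\mathrm R}'(-1)+\log2-2\int_0^mt\big(\psi(1+t)+\psi(1-t)\big)dt .
\]
\item The entire functions $m\mapsto Z(\Si_n,m)$ have non-real zeros converging to $\pm1/2$, although each of their terms vanishes only on the imaginary axis.
\item For $m\ge0$, the most likely winding class is $\alpha=0$. Its probability is $\exp(-g\,\delta(m)+o(g))$, which is exponentially small exactly when $m<1/2$.
\end{enumerate}
\end{corollary}
\begin{proof}
Claim (i) follows from $\pi\cot(\pi t)=\psi(1-t)-\psi(1+t)+1/t$, together with $\delta'(\frac12)=0$ and $\delta''(\frac12^-)=\pi^2$. Claim (iii) follows from Theorem~\ref{thm:main} and Corollary~\ref{cor:pos}.

For (ii), suppose that along a subsequence, $A$ has no zero in some small disc centered at $1/2$. The functions $\log A/(g-1)$ are then holomorphic in this disc. Their real parts are bounded above by Lemma~\ref{lemma:single}, and they converge at the center. So a further subsequence converges to a holomorphic extension of $\delta$, which is impossible. Finally, $Z(\Si_n,\cdot)$ is even and positive on $\R$.
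\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:main} also identifies the condensate:
\[
\int_0^{1/2}\!\!\int_\Si\Big|O_{\Arf}(m;x)-\frac{\kappa(m)-\kappa(-m)}2\Big|\,dx\,dm=o(g).
\]
Indeed, the monotonicity step shows that the negative part of this difference has integral $o(g)$. Its signed integral is $(g-1)(\mathsf a(\frac12)-\mathsf a(0))=o(g)$. For $m<1/2$, the alternating sum therefore selects the average of the two values $\kappa(m)$ and $-\kappa(-m)$. These correspond to the two conditions at infinity of~\cite{DF}.
\end{remark}

\begin{example}\label{ex:surfaces}
Condition~\eqref{eq:few} holds whenever the systole tends to infinity. This includes the covers of a fixed surface given by a decreasing sequence of normal subgroups of finite index with trivial intersection. The limit depends neither on the base surface nor on the tower.

For a Weil--Petersson random surface of genus $g$, the lengths of the short geodesics converge to a Poisson process~\cite{MP}. The sum in~\eqref{eq:few} is then tight for each $L$, and the main theorem holds in probability.
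\end{example}

\end{document}
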